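\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\FTA}{\FF_n\times\ZZ^m}
\newcommand{\Sp}{\operatorname{Sp}}

\title{The optimal abelian rank for intersection configurations\\ in free times free-abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-configuration prescribes which of the $2^k-1$ intersections of $k$ subgroups are finitely generated. Delgado, Roy and Ventura proved that every $k$-configuration is realizable in $\FTA$, for $n\geq2$ and a rank $m$ which in general is exponential in $k$.

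We show that $m=\binom{k-1}{2}+1$ always suffices, and that this value is optimal for all sufficiently large $k$, as well as for $2\leq k\leq6$. For almost every $k$-configuration the least possible rank is exactly $\binom{k-1}{2}$.

More generally, we give a bound depending only on $k$ and on the cardinalities of the index sets whose intersections are not finitely generated. We prove that, whatever these cardinalities are, the bound is attained by almost every configuration having them.
\end{abstract}

\section{Introduction}

By a theorem of Howson~\cite{How}, two finitely generated subgroups of a free group have finitely generated intersection. One central factor is enough to destroy this property: it fails in $\FF_2\times\ZZ$. Intersections of two subgroups in the free times free-abelian groups $\FTA$ were analysed by Delgado and Ventura in~\cite{DV13,DV22}.

To measure how far a group is from being Howson, Delgado, Roy and Ventura~\cite{DRV} considered several subgroups at once. A \emph{$k$-configuration} is a map $\chi$ from the nonempty subsets of $[k]=\{1,\ldots,k\}$ to $\{0,1\}$. It is \emph{realizable} in a group $G$ if there are $H_1,\ldots,H_k\leqslant G$ such that $H_I=\bigcap_{i\in I}H_i$ is finitely generated exactly when $\chi(I)=0$. Their main realization result is the following.

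\begin{thm}[Delgado--Roy--Ventura, {\cite[Thm.~5.5]{DRV}}]\label{thm:DRV}
A configuration $\chi$ is realizable in $\FTA$ whenever $n\geq2$ and $m\geq\sum_{\chi(I)=1}(|I|-1)$.
\end{thm}

Let us call \emph{abelian cost} of $\chi$, denoted by $\mu(\chi)$, the least $m$ for which $\chi$ is realizable in $\FTA$. It does not depend on $n\geq2$, since these free groups embed in each other. Let $M(k)$ be the largest cost of a $k$-configuration. Theorem~\ref{thm:DRV} and \cite[Prop.~4.5]{DRV} give
\[
k-1\ \leq\ M(k)\ \leq\ (k-2)2^{k-1}+1 .
\]
Later work has dealt with other ambient groups. Francoeur~\cite{Fra} realized all configurations in Thompson's groups and in the Grigorchuk group, and Delgado, Masseg\'u and Ventura~\cite{DMV} characterized those realizable in subgroups of $\QQ$. We know of no published improvement of the two bounds above.

In this paper we obtain the sharp form of Theorem~\ref{thm:DRV}. Each \emph{cardinality} has to be paid for only once, instead of each set, and the two largest cardinalities can share the expense. Define the \emph{spectrum} of $\chi$ as $\Sp(\chi)=\{|I| : \chi(I)=1\}$ and, for $R\subseteq[k]$, put
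\[
R^*=\begin{cases}R\setminus\{k\}&\text{if }k-1\in R,\\ R&\text{otherwise,}\end{cases}
\qquad\qquad
\beta_k(R)=\sum_{r\in R^*}(r-1).
\]

\begin{thm}\label{thm:upper}
A $k$-configuration $\chi$ is realizable in $\FTA$ whenever $n\geq2$ and $m\geq\beta_k(\Sp(\chi))$.
\end{thm}

Our main result is that, for large $k$, this bound cannot be lowered for any spectrum.

\begin{thm}\label{thm:sharp}
For every $\varepsilon>0$ there exists $k_0$ such that, for all $k\geq k_0$ and all $R\subseteq[k]$, a proportion at least $1-\varepsilon$ of the $k$-configurations with spectrum $R$ have abelian cost exactly $\beta_k(R)$.
\end{thm}

\begin{thm}\label{thm:max}
For every $k\geq2$ we have $M(k)\leq\binom{k-1}{2}+1$. Equality holds for all sufficiently large $k$, and for $2\leq k\leq6$. Moreover, the proportion of $k$-configurations with abelian cost exactly $\binom{k-1}{2}$ tends to $1$ as $k\to\infty$.
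\end{thm}

The obstruction found in \cite[Prop.~4.3]{DRV} never applies when $m\geq k-1$, so it is far from being the only one (cf.\ \cite[Question~7.1]{DRV}). Theorem~\ref{thm:sharp} does need $k$ to be large; see Remark~\ref{rem:four}. We do not know whether this is so for the equality in Theorem~\ref{thm:max}: the threshold coming from our proof is very large, and the finitely many values of $k$ between $6$ and this threshold remain open.

In Section~\ref{sec:codes} we attach to each realization a linear code of dimension at most $m$, in which certain subspaces are forced to grow. Section~\ref{sec:count} contains two tools about codes: a count of their rank patterns, and an approximation by codes with small alphabets. In Section~\ref{sec:lower} we prove the lower bounds. Playing a count of zero-patterns against a random object is a known method, used for instance by R\'onyai, Babai and Ganapathy~\cite{RBG} for span programs. Here it controls the index sets which are neither very small nor very large, and so it gives the cost up to an error $O(k)$. There are too few extreme sets for that count to apply to them, and the approximation is what removes the error. Section~\ref{sec:upper} contains the constructions and completes the proofs.

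\subsection*{General notation and conventions}

Homomorphisms act on the right, and numerical functions on the left. Elements of $\FTA$ are written $w\mathrm{t}^{\mathbf a}$, and $\pi$ is the projection to $\FF_n$. We abbreviate `finitely generated' to `f.g.', and $S\cup\{i\}$, $S\setminus\{i\}$ to $S+i$, $S-i$. A set $I$ is \emph{black} if $\chi(I)=1$ and \emph{white} if $\chi(I)=0$. For $S\subsetneq[k]$ we write $\bar\chi(S)=\chi([k]\setminus S)$.

Vector spaces are rational and finite dimensional. Random choices are uniform unless otherwise stated. Asymptotic notation refers to $k\to\infty$; all implied constants and rates are absolute.

\section{Multiple intersections and linear codes}\label{sec:codes}

Besides Howson's theorem, we need two standard facts. First, $H\leqslant\FTA$ is f.g.\ if and only if $H\pi$ is so, because $H\cap\ZZ^m$ is always f.g. Second, a nontrivial normal subgroup of a free group $F$ is f.g.\ if and only if it has finite index and $F$ is f.g.; see \cite[Sect.~I.3]{LS}.

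\begin{defn}
A \emph{code} on a finite set $N$ is a subspace $C\leqslant\bigoplus_{i\in N}X_i$, where the \emph{alphabets} $X_i$ are vector spaces. Its elements are called \emph{words}. For $T\subseteq N$, let $C(T)$ be the space of words supported in $T$, and let $f_C(T)=\dim C(T)$. For $j\notin T$, let $A_j(T)\leqslant X_j$ be the space of $j$-th coordinates of the words in $C(T+j)$, and put
\[
d_j(T)=\dim A_j(T)=f_C(T+j)-f_C(T).
\]
\end{defn}

The space $A_j(T)$ increases with $T$. If $\sigma=(\sigma_1,\ldots,\sigma_{|N|})$ is an ordering of $N$ and $T_t=\{\sigma_1,\ldots,\sigma_t\}$, then
\begin{equation}\label{eq:telescope}
\dim C=\sum_{t=0}^{|N|-1}d_{\sigma_{t+1}}(T_t).
\end{equation}

We use two operations on codes, and indicate the code by a superscript when needed. The \emph{punctured code} $C^h$ on $N-h$ is obtained by erasing the coordinate $h$. Erasing maps $C(T+h)$ onto $C^h(T)$, with kernel $C(\{h\})$, so
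\begin{equation}\label{eq:puncture}
A_j^{C^h}(T)=A_j(T+h),\qquad f_{C^h}(T)=f_C(T+h)-f_C(\{h\}).
\end{equation}
The \emph{dual code} $C^\perp\leqslant\bigoplus X_i^*$ is the annihilator of $C$. It satisfies
\begin{equation}\label{eq:dual}
A_j^{C^\perp}(J)\ \text{ is the annihilator of }\ A_j\big(N\setminus(J+j)\big)\ \text{ in }X_j^*.
\end{equation}
Indeed, $\phi\in X_j^*$ lies in $A_j^{C^\perp}(J)$ if and only if the functional $\mathbf y\mapsto y_j\phi$ on $C$ factors through the coordinates in $J$; that is, if and only if it kills the words vanishing on $J$.

\begin{defn}
A \emph{cell} is a tuple $(S;i,i';j)$ with $S\subseteq[k]$, $i,i',j\in[k]\setminus S$ and $j\notin\{i,i'\}$. Its \emph{level} is $|S|$ and its \emph{target} is $j$. If $i=i'$ we call it a \emph{square}, and write it $(S;i;j)$. The cell is
\begin{enumerate}[label=\textup{(\roman*)}]
\item \emph{flat} for a code $C$ on $[k]$ if $A_j(S+i)\cap A_j(S+i')=A_j(S)$;
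\item \emph{forced} by $\chi$ if $\bar\chi(S)=1$ and $\bar\chi(S+i)=\bar\chi(S+i')=\bar\chi(S+j)=0$.
\end{enumerate}
We say that $C$ is \emph{compatible} with $\chi$ if no forced cell is flat.
\end{defn}

A square $(S;i;j)$ is flat if and only if $d_j(S+i)=d_j(S)$. By \eqref{eq:puncture} and \eqref{eq:dual}, this is equivalent to each of the following equalities, where $J=[k]\setminus(S+i+j)$:
\begin{align}
f_{C^j}(S+i)-f_{C^j}(S)&=f_C(S+i)-f_C(S),\label{eq:flat1}\\
f_{C^\perp}(J+i+j)+f_{C^\perp}(J)&=f_{C^\perp}(J+i)+f_{C^\perp}(J+j).\label{eq:flat2}
\end{align}

The proof of the next proposition starts from the description of multiple intersections in \cite[Thm.~2.9]{DRV}, which we rederive in the form we need.

\begin{prop}\label{prop:code}
If $\chi$ is realizable in $\FTA$, then some code of dimension at most $m$ is compatible with $\chi$.
\end{prop}

\begin{proof}
Let $H_1,\ldots,H_k$ realize $\chi$. Put $P_h=H_h\pi$ and $L_h=H_h\cap\ZZ^m$, and consider the homomorphisms $\alpha_h\colon P_h\to\ZZ^m/L_h$, $w\mapsto\{\mathbf a: w\mathrm t^{\mathbf a}\in H_h\}$. For nonempty $I$, they induce a homomorphism $\alpha_I$ from $P_I=\bigcap_{h\in I}P_h$ to the cokernel of the diagonal map $\ZZ^m\to\bigoplus_{h\in I}\ZZ^m/L_h$. By construction, $\ker\alpha_I=H_I\pi$. Let $X_h=(\ZZ^m/L_h)\otimes\QQ$, and let $C$ be the diagonal image of $\QQ^m$ in $\bigoplus_{h\in[k]}X_h$.

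Take a forced cell $(S;i,i';j)$ and put $I=[k]\setminus S$. For $l\in\{i,i',j\}$, the normal subgroup $H_{I-l}\pi$ of $P_{I-l}$ is f.g., and it is nontrivial because it contains $H_I\pi$, which is not f.g. Hence $P_{I-l}$ is f.g.\ and $\alpha_{I-l}$ has finite image. By Howson's theorem $P_I=P_{I-i}\cap P_{I-j}$ is f.g. Since $\ker\alpha_I$ is not, the image of $\alpha_I$ is an infinite f.g.\ abelian group. Choose $w\in P_I$ with $w\alpha_I$ of infinite order, and let $x_h\in X_h$ be the image of $w\alpha_h$, for $h\in I$.

Then no word of $C$ agrees with $(x_h)$ on $I$, whereas for each $l\in\{i,i',j\}$ some word $\mathbf y^l$ agrees with it on $I-l$. The words $\mathbf y^j-\mathbf y^i$ and $\mathbf y^j-\mathbf y^{i'}$ show that
\[
y^j_j-x_j\in A_j(S+i)\cap A_j(S+i').
\]
If this vector were the $j$-th coordinate of some $\mathbf y\in C(S+j)$, then $\mathbf y^j-\mathbf y$ would agree with $(x_h)$ on all of $I$. So the cell is not flat.
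\end{proof}

\section{Counting and approximating codes}\label{sec:count}

In this section and the next one, $k$ is large unless otherwise stated, and
\[
c=20,\qquad \eta=(\log k)^{-1/2}.
\]
R\'onyai, Babai and Ganapathy~\cite{RBG} proved that a sequence of $p$ polynomials of degree at most $d$ in $v$ variables over a field has at most $\binom{pd+v}{v}\leq(pd+1)^v$ zero-patterns. (The zero-pattern at a point records which of the polynomials vanish there.) A rational matrix has rank at least $a$ if and only if the sum of the squares of its $a\times a$ minors is nonzero. Thus we have the following.

\begin{lem}\label{lem:RBG}
Consider $p$ matrices with at most $e$ rows, whose entries are linear forms in $v$ variables. As the variables range over $\QQ$, the $p$-tuple of ranks takes at most $(2pe^2+1)^v$ values. \qed
\end{lem}

\begin{defn}
Let $N\subseteq[k]$ with $|N|\geq k-1$. A code on $N$ is \emph{narrow} if all its alphabets have dimension at most $k^{1/3}$. A code $D$ on $N$ is \emph{nearly narrow} if there is a narrow code $D'$ on $N$ such that, for each $a\leq c$, we have $f_D(T)=f_{D'}(T)$ for all but a proportion at most $\eta$ of the $a$-subsets $T$ of $N$.
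\end{defn}

\begin{lem}\label{lem:count}
\begin{enumerate}[label=\textup{(\roman*)}]
\item As $C$ ranges over the codes on $[k]$ of dimension at most $\binom k2$, the set of flat cells takes at most $2^{k^6}$ values.
\item As $D$ ranges over the narrow codes on $N$, the restriction of $f_D$ to the sets of size at most $c$ takes $\exp(O(k^{5/3}\log k))$ values.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $m=\binom k2$. Replacing each alphabet by the projection of $C$, and embedding it in $\QQ^m$, we may assume that $C=\{(\mathbf aq_1,\ldots,\mathbf aq_k):\mathbf a\in\QQ^m\}$ for some $m\times m$ matrices $q_l$. Their $km^2\leq k^5/4$ entries are our variables. The flat cells are determined by the dimensions of the spaces $A_j(T)+A_j(T')$. Such a dimension equals $\operatorname{rank}(\Phi,\Psi)-\operatorname{rank}\Phi$, where
\[
(\mathbf a,\mathbf a')\Phi=\big((\mathbf aq_l)_{l\notin T+j},(\mathbf a'q_l)_{l\notin T'+j}\big),\qquad(\mathbf a,\mathbf a')\Psi=(\mathbf a+\mathbf a')q_j.
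\]
Lemma~\ref{lem:RBG}, with $p=2k4^k$ and $e=k^2$, gives the bound $(4k^54^k+1)^{k^5/4}\leq2^{k^6}$.

(ii) There are $\exp(O(k\log k))$ choices for the dimensions of the alphabets $X_i$; fix them. The number $f_D(T)$ is the nullity of the natural map $\bigoplus_{i\in T}X_i\to Z=(\bigoplus_{i\in N} X_i)/D$. For $|T|\leq c$ its image has dimension at most $e=\lfloor ck^{1/3}\rfloor$. Since $\QQ$ is infinite, some linear map $Z\to\QQ^e$ is injective on each of these finitely many images. So the values $f_D(T)$ are determined by the ranks of $k^{O(1)}$ matrices built from maps $X_i\to\QQ^e$. These maps have $O(k^{5/3})$ entries in total, and Lemma~\ref{lem:RBG} applies.
\end{proof}

For a code $D$ on $N$, let $\delta_D(t)$ be the average of $d_j(T)$ over all $j\in N$ and all $t$-subsets $T$ of $N-j$. Let $\lambda_D(t)$ be the probability that $A_j(T)\neq A_j(T')$, for random $j\in N$ and a random pair of \emph{adjacent} $t$-subsets of $N-j$, meaning that $|T\cap T'|=t-1$.

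\begin{lem}\label{lem:approx}
If $t\lambda_D(t)+k^{-1/3}\delta_D(t)\leq\eta/c$ for some $t$ with $c\leq t\leq|N|-2$, then $D$ is nearly narrow.
\end{lem}

\begin{proof}
Choose $j$ at random, and two independent random $t$-subsets $T,T'$ of $N-j$. Join them by a random shortest path of adjacent sets. Its length is at most $t$ and, given the length, each step is a uniformly distributed adjacent pair, by symmetry. Hence $A_j(T)\neq A_j(T')$ has probability at most $t\lambda_D(t)$. By Markov's inequality, the event
\[
A_j(T)\neq A_j(T')\quad\text{or}\quad\dim A_j(T')>k^{1/3}
\]
has probability at most $\eta/c$. For each $j$, fix a value $T'_j$ of $T'$ minimizing the conditional probability of this event. Let $Y_j=A_j(T'_j)$ if this space has dimension at most $k^{1/3}$, and $Y_j=0$ otherwise. Then $A_j(T)\not\leqslant Y_j$ with probability at most $\eta/c$, for random $j$ and $T$. Since $A_j$ is increasing, the same is true for random sets $T$ of any size smaller than $t$.

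Now let $T$ be a random $a$-subset of $N$, with $a\leq c$. With probability at least $1-\eta$ we have $A_j(T-j)\leqslant Y_j$ for every $j\in T$, and then $D(T)\leqslant\bigoplus Y_j$. So the narrow code $D'=D\cap\bigoplus Y_j$, with alphabets $Y_j$, is as required.
\end{proof}

\section{Unrealizable configurations}\label{sec:lower}

Fix $R\subseteq[k]$ and write $\beta=\beta_k(R)$. Choose $\chi$ at random as follows: $[k]$ is black if and only if $k\in R$; the sets with size in $R\setminus\{k\}$ are coloured by independent fair coins; and all other sets are white. Most of this section is devoted to the next statement.

\begin{thm}\label{thm:lower}
With probability $1-o(1)$, uniformly in $R$, every code compatible with $\chi$ has dimension at least $\beta$.
\end{thm}

Call a level $s\in\{0,\ldots,k-2\}$ \emph{active} if $k-s\in R^*$. Put $\gamma_s=1$ if $s$ is active and $\gamma_s=0$ otherwise, and let $e_t=\sum_{s<t}\gamma_s$. Then
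\begin{equation}\label{eq:beta}
\sum_{t=0}^{k-1}e_t=\sum_{s=0}^{k-2}(k-1-s)\gamma_s=\beta .
\end{equation}
At an active level, a given cell is forced with probability at least $1/16$, and a given square with probability at least $1/8$. If level $0$ is active, then $k\in R$ and $k-1\notin R$, so all its cells are forced. The levels $s$ with $c\leq s<k-c$ will be called \emph{middle} levels.

In view of \eqref{eq:telescope} and \eqref{eq:beta}, we look for an ordering $\sigma$ of $[k]$ such that $d_{\sigma_{t+1}}(T_t)\geq e_t$ for all $t$. We shall try several enumerations of each $T_t$. Put
\[
t_1=\lceil\log^2k\rceil,\qquad b(t)=\max\{1,\lfloor\min(t,t_1)/c\rfloor\}.
\]
For $1\leq t\leq k-1$ and $0\leq q<b(t)$, let $\tau_1,\ldots,\tau_t$ be obtained from $\sigma_1,\ldots,\sigma_t$ by moving the \emph{block} $\sigma_{qc+1},\ldots,\sigma_{qc+c}$ to the front (for $q=0$, nothing is moved). The squares
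\[
(\{\tau_1,\ldots,\tau_s\};\tau_{s+1};\sigma_{t+1}),\qquad0\leq s<t,
\]
form a \emph{$t$-chain} of $\sigma$; so there are $b(t)$ such chains. For random $\sigma$, each of these squares is uniformly distributed in its level. Those of level $s<c$ depend only on the block and on $\sigma_{t+1}$, and those of level $s\geq t_1$ do not depend on $q$. Clearly,
\begin{equation}\label{eq:chain}
\text{if some $t$-chain has no flat square at an active level, then }d_{\sigma_{t+1}}(T_t)\geq e_t.
\end{equation}

For $t\geq2$, call a $t$-chain \emph{open} if its square of level $1$ is forced, or if level $1$ is not active. Define the absolute constant
\[
p_0=\frac18\prod_{t\geq2}\Big(1-(7/8)^{\max\{1,\lfloor t/c\rfloor\}}\Big)>0,
\]
and fix an absolute constant $t_0\geq c$ with $\sum_{t\geq t_0}(9/10)^{\lfloor t/c\rfloor}\leq p_0/4$. An ordering $\sigma$ is \emph{admissible} if it has an open $t$-chain for each $2\leq t<t_0$ and, in case level $k-2$ is active, the square $(T_{k-2};\sigma_{k-1};\sigma_k)$ is forced.

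\subsection*{Properties of a random configuration}

We use two classical inequalities for independent bits. By McDiarmid's inequality~\cite{McD}, if changing the $l$-th bit changes a function $Z$ by at most $b_l$, then $\Pr(Z\leq\mathbb EZ-a)\leq\exp(-2a^2/\sum b_l^2)$ for $a>0$. By Harris' inequality~\cite{Har}, the probability of an intersection of increasing events is at least the product of their probabilities.

\begin{prop}\label{prop:generic}
With probability $1-o(1)$, uniformly in $R$, the following statements hold, the first three for all codes $C$ compatible with $\chi$.
\begin{enumerate}[label=\textup{(G\arabic*)},leftmargin=35pt]
\item If $\dim C\leq\binom k2$, then at most $k^{10}$ cells at active levels are flat.
\item If $j\in[k]$, both $C$ and $C^j$ are nearly narrow, and $s$ is active with $2\leq s<c$, then a proportion at most $50\eta$ of the squares of level $s$ and target $j$ are flat.
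\item If $C^\perp$ is nearly narrow, and $s$ is active with $k-c\leq s\leq k-3$, then a proportion at most $50\eta$ of the squares of level $s$ are flat.
\item If level $1$ is active then, for each $j$, a proportion at least $1/9$ of the squares of level $1$ and target $j$ are forced.
\item A proportion at least $p_0/2$ of the orderings are admissible.
\end{enumerate}
\end{prop}

\begin{proof}
(G1) A cell involves the sets $S,S+i,S+i',S+j$, and each set is involved in at most $4k^3$ cells. So, from any family of more than $k^{10}$ cells at active levels, we can greedily select at least $k^7/16$ cells no two of which involve a common set. The probability that none of them is forced is at most $\exp(-k^7/256)$. Now take a union bound over the at most $2^{k^6}$ families from Lemma~\ref{lem:count}(i).

(G2) Fix $j$ and $s$, and measure densities among the $\Theta(k^{s+1})$ squares of level $s$ and target $j$. Given narrow codes $D'$ on $[k]$ and $D''$ on $[k]-j$, let $\mathcal F$ be the family of those squares satisfying \eqref{eq:flat1} with $D',D''$ in place of $C,C^j$. By Lemma~\ref{lem:count}(ii), there are $\exp(O(k^{5/3}\log k))$ such families.

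Let $Z$ count the forced squares in a family $\mathcal F$ of density at least $\eta$; then $\mathbb EZ\geq|\mathcal F|/8$. Each of the $O(k^s)$ sets of the form $S$ or $S+j$ is involved in at most $k$ of our squares, and each of the $O(k^{s+1})$ sets $S+i$ in at most $c$. Hence $\sum b_l^2=O(k^{s+2})$, and
\[
\Pr(Z<|\mathcal F|/9)\leq\exp(-\Omega(\eta^2k^s))\leq\exp(-\Omega(k^2/\log k)).
\]
Thus, with probability $1-o(1)$, we have $Z\geq|\mathcal F|/9$ simultaneously for all $j$, all $s$, and all such families of density at least $\eta$.

Assume this, and let $D',D''$ approximate $C,C^j$. Since \eqref{eq:flat1} has four terms, $\mathcal F$ differs from the family of flat squares by a set of density at most $5\eta$. All forced squares in $\mathcal F$ belong to this set, by compatibility. So $\mathcal F$ has density at most $45\eta$, and the flat squares have density at most $50\eta$.

(G3) The argument is the same, using \eqref{eq:flat2} and a narrow code in place of $C^\perp$. With $r=k-s\in[3,c]$, there are $\Theta(k^r)$ squares of level $s$. Whether one of them is forced depends on the colours of the $r$-set $J+i+j$ and of the $(r-1)$-sets $J+i$ and $J+j$. Each $r$-set occurs $O(1)$ times and each $(r-1)$-set $O(k)$ times. So $\sum b_l^2=O(k^{r+1})$, and the failure probability for each family is at most $\exp(-\Omega(\eta^2k^{r-1}))\leq\exp(-\Omega(k^2/\log k))$, as before.

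(G4) For each $j$ there are $\Theta(k^2)$ squares, and $\sum b_l^2=O(k^3)$. The failure probability is at most $k\exp(-\Omega(k))$.

(G5) Fix $\sigma$, and suppose that level $1$ is active. For each $2\leq t<t_0$, the squares of level $1$ in the different $t$-chains involve different sets. So some $t$-chain is open with probability at least $1-(7/8)^{b(t)}$. These events are increasing in the bits $\bar\chi(\{i\})$ and $1-\bar\chi(\{i,i'\})$, so Harris' inequality applies to them. The condition at level $k-2$ is independent of these bits, and has probability at least $1/8$. Therefore $\sigma$ is admissible with probability at least $p_0$; this is also clear if level $1$ is not active.

Admissibility depends only on the values of $\chi$ and $\bar\chi$ on the one- and two-element subsets of $\{\sigma_1,\ldots,\sigma_{t_0},\sigma_{k-1},\sigma_k\}$. For all but a proportion $O(1/k)$ of the pairs of orderings these sets are disjoint, and the two events are independent. So the proportion of admissible orderings has variance $O(1/k)$, and Chebyshev's inequality concludes the proof.
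\end{proof}

\subsection*{Compatible codes of small dimension}

Until the end of the proof of Theorem~\ref{thm:lower}, we fix $\chi$ satisfying (G1)--(G5), and a compatible code $C$ with $\dim C\leq\beta$. Our aim is to show that $\dim C=\beta$. We may assume that each alphabet is the corresponding projection of $C$, that is, $X_j=A_j([k]-j)$.

Let $E\subseteq[k]$ have at most one element, and write $C^E$ for $C$ if $E=\varnothing$, and for $C^h$ if $E=\{h\}$. Put
\[
z^E_t=\delta_{C^E}(t-|E|)-e_t,\qquad\lambda^E_t=\lambda_{C^E}(t-|E|),
\]
omitting the superscript when $E=\varnothing$; here $z^E_t$ is defined for $|E|\leq t\leq k-1$. By \eqref{eq:puncture}, these quantities are averages for $C$ over $t$-sets containing $E$. Averaging \eqref{eq:telescope} for $C^E$, and using \eqref{eq:beta} and $e_0=0$, we get
\begin{equation}\label{eq:sumz}
\sum\nolimits_t z^E_t\leq0.
\end{equation}
At a middle level $s$ there are at least $\binom{k-1}{s-1}\geq k^{15}$ sets $S\supseteq E$. So (G1) has the following consequence.
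\begin{equation}\label{eq:middle}
\parbox{0.8\textwidth}{At an active middle level, a random square with $S\supseteq E$ is flat with probability at most $k^{-5}$; and so is a random cell with $S\supseteq E$ and $i\neq i'$.}
\end{equation}

\begin{lem}\label{lem:middle}
\begin{enumerate}[label=\textup{(\roman*)}]
\item For each middle level $s$, $\ \lambda^E_{s+1}\leq2(z^E_{s+1}-z^E_s)+3k^{-5}$.
\item If $c\leq t\leq t'\leq k-c$, then $z^E_{t'}\geq z^E_t-k^{-4}$.
\item We have $z^E_t\geq-2c$ for all $t$, and $z^E_t\leq6c+1$ for $c\leq t\leq k/2$.
\end{enumerate}
\end{lem}

\begin{proof}
For a random square of middle level $s$ with $S\supseteq E$, let $g=d_j(S+i)-d_j(S)\geq0$. By \eqref{eq:middle},
\[
z^E_{s+1}-z^E_s=\mathbb E(g-\gamma_s)\geq\Pr(g>\gamma_s)-k^{-5},
\]
which proves (ii). Now take a cell with $i\neq i'$, and suppose that $A_j(S)$ has codimension at most $\gamma_s$ in both $A_j(S+i)$ and $A_j(S+i')$. If $\gamma_s=0$, these two spaces coincide. If $\gamma_s=1$, they also coincide unless the cell is flat. Hence $\lambda^E_{s+1}\leq2\Pr(g>\gamma_s)+k^{-5}$, and (i) follows.

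For $t\leq c$ we have $z^E_t\geq-e_t\geq-c$. By (ii), $z^E_t\geq-c-1$ up to $t=k-c$. Since always $z^E_{t+1}\geq z^E_t-1$, we get $z^E_t\geq-2c$ for all $t$. Finally, let $c\leq t\leq k/2$ with $z^E_t\geq1$. By (ii), at least $k/3$ terms in \eqref{eq:sumz} are at least $z^E_t-1$. So $(k/3)(z^E_t-1)\leq2ck$.
\end{proof}

Put $u=\lfloor k^{1/4}\rfloor$. Call a chain \emph{clean} if it has no flat square at an active level $s$ with $2\leq s<c$.

\begin{lem}\label{lem:top}
The code $C$ and all the codes $C^h$ are nearly narrow. Consequently, for a random ordering, any given chain is clean with probability $1-O(\eta)$ and, for $t\geq c$, the probability that no $t$-chain is both open and clean is at most $(9/10)^{b(t)}$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:middle}, $\sum_{t=c+1}^u\lambda^E_t=O(1)$. As $\sum_{t=c+1}^u1/t=\Omega(\log k)$, some $t\in(c,u]$ satisfies $t\lambda^E_t=O(1/\log k)$. Also, $\delta_{C^E}(t-|E|)=e_t+z^E_t=O(k^{1/4})$. Thus Lemma~\ref{lem:approx} applies to $C^E$ with parameter $t-|E|$.

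By (G2), a chain is clean with probability $1-O(\eta)$, even conditionally on its target. Let $t\geq c$, condition on $\sigma_{t+1}=j$, and expose the $b(t)$ blocks one at a time. Each block is a random $c$-tuple of distinct elements of $[k]-j$, conditioned to avoid at most $t_1$ elements. This conditioning changes probabilities by $O(t_1/k)$. By (G2) and (G4), each chain is therefore open and clean with conditional probability at least $1/9-o(1)\geq1/10$.
\end{proof}

The preceding lemma leaves very little room in \eqref{eq:sumz}. This allows us to treat the other end.

\begin{lem}\label{lem:bottom}
The code $C^\perp$ is nearly narrow.
\end{lem}

\begin{proof}
Let $t_1\leq t\leq k-c$. By Lemma~\ref{lem:top} and \eqref{eq:middle}, a random ordering has a $t$-chain with no flat square at an active level, except with probability at most
\[
(9/10)^{\lfloor t_1/c\rfloor}+t_1k\cdot k^{-5}\leq k^{-3}.
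\]
By \eqref{eq:chain}, $\delta_C(t)\geq(1-k^{-3})e_t$, and so $z_t\geq-k^{-2}$. For the remaining $O(\log^2k)$ values of $t$ we have $z_t\geq-2c$. Hence \eqref{eq:sumz} yields
\[
\sum\nolimits_t\max(z_t,0)=O(\log^2k).
\]
In particular, $z_t\leq O(u^{-1}\log^2k)$ for some $t\in[k-u,k-c]$. By Lemma~\ref{lem:middle}(ii), the same upper bound holds for $z_{k-u}$. Since $z_{k-2u}\geq-k^{-2}$, Lemma~\ref{lem:middle}(i) gives
\[
\sum_{t=k-2u+1}^{k-u}\lambda_t=O(u^{-1}\log^2k).
\]
Choose $t$ in this range with $\lambda_t=O(u^{-2}\log^2k)$, and put $t^*=k-1-t$, so that $u-1\leq t^*<2u$. By \eqref{eq:dual} and our choice of alphabets,
\begin{align*}
t^*\lambda_{C^\perp}(t^*)&=t^*\lambda_t=O(u^{-1}\log^2k),\\
\delta_{C^\perp}(t^*)&=\delta_C(k-1)-\delta_C(t)\leq t^*+z_{k-1}-z_t=O(u).
\end{align*}
So Lemma~\ref{lem:approx} applies to $C^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
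For a random ordering $\sigma$, consider the following events.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\sigma$ is not admissible. By (G5), this has probability at most $1-p_0/2$.
\item Some $t$-chain with $t<t_0$ is not clean. By Lemma~\ref{lem:top}, this has probability $O(\eta)$.
\item For some $t\geq t_0$, no $t$-chain is open and clean. By Lemma~\ref{lem:top}, this has probability at most $p_0/4+k(9/10)^{\lfloor t_1/c\rfloor}=p_0/4+o(1)$.
\item Some chain has a flat square at an active middle level. By \eqref{eq:middle}, this has probability at most $k^3\cdot k^{-5}$.
\item Some chain has a flat square at an active level in $[k-c,k-3]$. The chains contain at most $c^2$ different squares at these levels. By Lemma~\ref{lem:bottom} and (G3), the probability is $O(\eta)$.
\end{enumerate}
The sum of these bounds is less than $1$, so some ordering $\sigma$ avoids all five events. For each $t\geq2$, it has an open and clean $t$-chain. Such a chain has no flat square at an active level: at levels $0$, $1$ and $k-2$, when active, its squares are forced, and the other levels are covered by cleanness, (d) and (e). The same holds for the $1$-chain. Now \eqref{eq:telescope}, \eqref{eq:chain} and \eqref{eq:beta} give $\dim C\geq\beta$.
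\end{proof}

\subsection*{Few subgroups}

For small $k$ we can give explicit extremal configurations. Below, sets are written as strings of digits.

\begin{prop}\label{prop:small}
For each $2\leq k\leq6$, some $k$-configuration has cost at least $\binom{k-1}2+1$.
\end{prop}

\begin{proof}
The black sets will be $[k]$ and some sets of size at most $k-2$. Let $C$ be a compatible code. All second differences of $f_C$ are nonnegative, and those at level $0$ are positive. Hence $f'(T)=f_C(T)-\max(|T|-1,0)$ is supermodular. It vanishes at $\varnothing$ and is nonnegative on singletons, so it is nondecreasing. Therefore
\[
\rho(J)=f'([k])-f'([k]\setminus J)
\]
is integer valued, nondecreasing and submodular, with $\rho(\varnothing)=0$ and $\rho([k])=\dim C-(k-1)$. Write $\rho(K|J)=\rho(K\cup J)-\rho(J)$. By compatibility,
\begin{equation}\label{eq:strict}
\rho(a|I-a-b)>\rho(a|I-a)\quad\text{if $I\neq[k]$ is black and $I-a\neq I-b$ are white facets of $I$.}
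\end{equation}
By Proposition~\ref{prop:code}, it is enough to ensure that $\rho([k])\geq\binom{k-2}2$. For $k=2,3$ no further black set is needed, and for $k=4$ it suffices to make $12$ black.

For $k=5$, make $12,23,134,245$ black, and suppose $\rho([5])\leq2$. For distinct $a,b$ in a black triple, \eqref{eq:strict} gives $\rho(a|b)\geq1$, whence $\rho(a)\geq1$ and $\rho(b)\leq1$. So all singletons have value $1$, and $\rho(13)=2$. But the black pairs give $\rho(1|2)=\rho(3|2)=0$, so $\rho(123)=1$, a contradiction.

For $k=6$, make black the edges $12,23,34,45,56,16$ of a hexagon, the eight triples meeting each of $12,34,56$, and the sets $1234,1256,3456$. Suppose $\rho([6])\leq5$. The function $\rho(\,\cdot\,|1)$ satisfies the strict inequalities used in the case $k=5$, with $3,5,4,2,6$ in the roles of $1,2,3,4,5$. So $\rho([6])-\rho(1)\geq3$. The symmetries of the configuration are transitive on indices; hence $\rho(a)\leq2$ for all $a$, and $\rho(b|a)\leq1$ for every edge $ab$.

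If $1,a,b$ are distinct elements of a black $4$-set, then $\rho(a|1b)\geq1$ by \eqref{eq:strict}. If moreover $ab$ is an edge and $\rho(a|1)\leq1$, then
\[
\rho(b|1)=\rho(b|1a)+\rho(a|1)-\rho(a|1b)\leq\rho(b|a)\leq1.
\]
Following the paths $2,3,4$ and $6,5$, we get $\rho(3|1),\rho(4|1),\rho(5|1)\leq1$. The black triples $135$ and $145$ now give $\rho(3|15)=\rho(4|15)=0$, so $\rho(345|1)\leq1$. This contradicts $\rho(34|1)\geq\rho(3|14)+\rho(4|13)\geq2$.
\end{proof}

\section{Realizing $k$-configurations}\label{sec:upper}

In the proof of Theorem~\ref{thm:DRV}, each black set receives its own free letters and its own abelian coordinates. We keep the separate letters, but let the black sets share their coordinates.

Given homomorphisms $q_1,\ldots,q_k\colon\ZZ^m\to\ZZ^d$, extended to $\QQ^m$, we say that a tuple $(x_i)_{i\in I}$ of vectors in $\ZZ^d$ is \emph{solvable on} $J\subseteq I$ if some $\mathbf a\in\QQ^m$ satisfies $\mathbf aq_i=x_i$ for all $i\in J$.

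\begin{lem}\label{lem:build}
Suppose that for each black set $I$ there is a tuple $(x^I_i)_{i\in I}$ which is solvable on every white subset of $I$, but not on $I$. Then $\chi$ is realizable in $\FTA$ for all $n\geq2$.
\end{lem}

\begin{proof}
Choose freely independent elements $v$ and $u_I$ in $\FF_n$, one $u_I$ for each black $I$. Let $P_i$ be generated by $v$ and the $u_I$ with $i\in I$. Define $\alpha_i\colon P_i\to\ZZ^d$ by $v\mapsto0$ and $u_I\mapsto x^I_i$, and put
\[
H_i=\{w\mathrm t^{\mathbf a}: w\in P_i,\ \mathbf aq_i=w\alpha_i\}\leqslant\FTA.
\]
For nonempty $J$, the group $P_J=\bigcap_{i\in J}P_i$ is freely generated by $v$ and the $u_I$ with $I\supseteq J$. The subgroup $H_J\pi$ is the kernel of the induced map from $P_J$ to the cokernel of $(q_i)_{i\in J}\colon\ZZ^m\to(\ZZ^d)^J$. Under this map, $u_I$ goes to a torsion element if and only if $(x_i^I)$ is solvable on $J$.

If $J$ is white, all generators go to torsion elements, so $H_J\pi$ has finite index in $P_J$ and is f.g. If $J$ is black, the image of $u_J$ has infinite order. Then $H_J\pi$ is a normal subgroup of infinite index containing $v$, so it is not f.g.
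\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $R=\Sp(\chi)$. For each $r\in R^*$ we construct a free-abelian group $\Lambda_r$ of rank $r-1$, with $k$ maps to $\ZZ$. We then apply Lemma~\ref{lem:build} to the direct sum of these data. The tuple of each black set will be given in one summand, and is zero in the others.

In general, let $\Lambda_r$ be the group of integral polynomials of degree less than $r-1$ (so $\Lambda_1=0$), the $i$-th map being evaluation at $i$, as in Shamir's threshold scheme~\cite{Sha}. For a black set $I$ of size $r$, take $x^I_i=i^{r-1}$. By interpolation, this tuple is solvable on all proper subsets of $I$. It is not solvable on $I$, because a monic polynomial of degree $r-1$ cannot have $r$ roots.

This covers all black sets unless $k-1,k\in R$. In that case we choose $\Lambda_{k-1}$ differently, so that it also serves $[k]$. Let $B\neq\varnothing$ be the set of those $b$ for which $[k]-b$ is black. Put $\mathbf w_i=(i,1)$ for $i\in B$ and $\mathbf w_i=(1,0)$ for $i\notin B$. These vectors span $\QQ^2$, so
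\[
\Lambda_{k-1}=\Big\{\mathbf y\in\ZZ^k:\sum\nolimits_iy_i\mathbf w_i=0\Big\}
\]
has rank $k-2$. As maps we take the $k$ coordinates. Choose $\mathbf x\in\ZZ^k$ such that $\sum x_i\mathbf w_i$ is a nonzero multiple of $(1,0)$. Then $\mathbf x$ is solvable on $J$ if and only if $(1,0)$ lies in the rational span of $\{\mathbf w_i:i\notin J\}$. This fails exactly when $J=[k]$ or $J=[k]-b$ with $b\in B$. So the restrictions of $\mathbf x$ are valid tuples for all black sets of sizes $k-1$ and $k$.

The total rank is $\beta_k(R)$, and the result for larger $m$ follows by inclusion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The random configuration of Section~\ref{sec:lower} has spectrum $R$ with probability at least $1-k2^{-k}$. Conditioned on this event, it is uniform among the configurations with spectrum $R$. Its cost is at most $\beta_k(R)$ by Theorem~\ref{thm:upper}, and at least $\beta_k(R)$ with probability $1-o(1)$ by Proposition~\ref{prop:code} and Theorem~\ref{thm:lower}.
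\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
The set $R^*$ never contains both $k-1$ and $k$. Hence
\[
\beta_k(R)\leq\binom k2-(k-2)=\binom{k-1}2+1,
\]
with equality for $R=[k]-(k-1)$. The claims on $M(k)$ follow from Theorems~\ref{thm:upper} and~\ref{thm:sharp} and Proposition~\ref{prop:small}. Finally, all but a proportion $o(1)$ of the $k$-configurations have spectrum $[k-1]$ or $[k]$, and $\beta_k$ equals $\binom{k-1}2$ on both.
\end{proof}

\begin{rem}\label{rem:four}
Although $\beta_4(\{2,3\})=3$, every $4$-configuration with spectrum $\{2,3\}$ has cost at most $2$. To see this, use Lemma~\ref{lem:build} with maps $q_i\colon\ZZ^2\to\ZZ^2$ having the following rational kernels $V_i$. Let $V_i=0$ if $i$ lies in two or more black pairs. Otherwise let $V_i$ be a line, two such lines being equal exactly when their indices form a black pair. For each black $I$ we need integral translates of the $V_i$, $i\in I$, with no common point, but meeting over each white subset.

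For a black pair $ab$, we have $V_a+V_b\neq\QQ^2$, so the two spaces can be moved apart. For a black triple $abx$ there are three cases. If it contains no black pair, its three lines are distinct and we form a triangle. If $ab$ is its only black pair, then $V_x$ is a line not contained in $V_a+V_b$, and we move $V_a$ along $V_x$. If $ax$ and $bx$ are black, we move the point $V_x$ off $V_a$.
\end{rem}

\section{Open questions}

Two problems are left open by our lower bound.

\begin{que}
Is $M(k)=\binom{k-1}2+1$ for every $k\geq2$? The first undecided case is whether some $7$-configuration is not realizable in $\FF_2\times\ZZ^{15}$.
\end{que}

\begin{que}
Our extremal configurations for large $k$ are random. Is there an explicit family of $k$-configurations of abelian cost $(1-o(1))k^2/2$?
\end{que}

\begin{thebibliography}{99}\small

\bibitem{DMV} J.~Delgado, A.~Masseg\'u and E.~Ventura, \emph{Additive subgroups of $\QQ$: logarithmic description and intersection configurations}, arXiv:2609.37357 (2026).

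\bibitem{DRV} J.~Delgado, M.~Roy and E.~Ventura, \emph{Intersection configurations in free and free times free-abelian groups}, arXiv:2107.12426. (Statements are numbered as in the latest arXiv version.)

\bibitem{DV13} J.~Delgado and E.~Ventura, \emph{Algorithmic problems for free-abelian times free groups}, J. Algebra 391 (2013), 256--283.

\bibitem{DV22} J.~Delgado and E.~Ventura, \emph{Stallings automata for free-times-abelian groups: intersections and index}, Publ. Mat. 66 (2022), 789--830.

\bibitem{Fra} D.~Francoeur, \emph{Intersection-saturated groups without free subgroups}, Groups Geom. Dyn. 19 (2025), 637--645.

\bibitem{Har} T.~E.~Harris, \emph{A lower bound for the critical probability in a certain percolation process}, Proc. Cambridge Philos. Soc. 56 (1960), 13--20.

\bibitem{How} A.~G.~Howson, \emph{On the intersection of finitely generated free groups}, J. London Math. Soc. 29 (1954), 428--434.

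\bibitem{LS} R.~C.~Lyndon and P.~E.~Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem{McD} C.~McDiarmid, \emph{On the method of bounded differences}, in: Surveys in combinatorics, 1989, London Math. Soc. Lecture Note Ser. 141, 148--188.

\bibitem{RBG} L.~R\'onyai, L.~Babai and M.~K.~Ganapathy, \emph{On the number of zero-patterns of a sequence of polynomials}, J. Amer. Math. Soc. 14 (2001), 717--735.

\bibitem{Sha} A.~Shamir, \emph{How to share a secret}, Comm. ACM 22 (1979), 612--613.

\end{thebibliography}

\end{document}
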